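\documentclass[11pt]{article}
\usepackage[textwidth=5.7in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{aside}[theorem]{Aside}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dbc}{\mathsf{D}^b_c(R)}
\newcommand{\cone}{/\!\!/}
\newcommand{\tors}{\mathrm{tors}}
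\newcommand{\abs}{\mathrm{abs}}

\begin{document}

\title{The $p$-cohomology of schemes and stacks and special values of zeta
functions, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bounded coherent complex over the Raynaud ring of a finite field, Milne
and Ramachandran expressed the special values of the zeta function, up to
$p$-adic units, as Euler characteristics. We split their formula into one
formula for each cohomological degree. The special value of a single
characteristic polynomial of Frobenius is the order of a single finite group,
divided by a power of $q$ given by Hodge--Witt numbers. Neither semisimplicity
nor boundedness is assumed, and the Euler characteristics may diverge. This
yields special value formulas in terms of syntomic cohomology for all proper
schemes, however singular, and for smooth stacks with wild or
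positive-dimensional stabilizers.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

Let $k=\mathbb{F}_q$, $q=p^a$. The $p$-cohomology of a scheme or stack over $k$
is a complex $P$ of graded modules over the Raynaud ring $R$. Its part $P^i$ of
degree $i$ is a complex of $W_\sigma[F,V]$-modules, equal to
$R\Gamma(X,W\Omega^i_X)$ in the case of a smooth variety $X$. The Hodge numbers
and the absolute cohomology groups of $P$ are
\[
h^{i,j}(P)=\dim_kH^j(R_1\otimes_R^LP)^i,\qquad
H^j_{\abs}(P,r)=H^{j-r-1}\bigl(\Cone(1-F\colon P^r\to P^r)\bigr).
\]

Suppose first that $P$ lies in the category $\Dbc$ of bounded coherent
complexes. It then has a rational zeta function $Z(P,t)$, and its absolute
cohomology groups form a complex $E(P,r)$. Assuming that $q^r$ is at most a
simple root of the minimum polynomials of Frobenius, Milne and Ramachandran
(2013a, Theorem 0.1) found the order of $Z(P,t)$ at $t=q^{-r}$ and showed that
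its leading coefficient satisfies
\begin{equation}\label{MR}
|Z^*(P,q^{-r})|_p^{-1}=q^{\chi(P,r)}\prod\nolimits_j[H^j(E(P,r))]^{(-1)^j},
\end{equation}
where $\chi(P,r)=\sum_{i\le r,\,j}(-1)^{i+j}(r-i)h^{i,j}(P)$. They state this
for $P=R\underline{\Hom}(M,N)$, in which case
$H^j_{\abs}(P,r)=\Ext^j(M,N(r))$. The hypothesis on Frobenius has since been
removed, by Mondal (2025) and Hyslop (2024) for perfect $F$-gauges and by
Illusie (2026, Theorem 5) for $\Dbc$. Zhang (2026) shows that the formulas of
Mondal and Illusie are equivalent.

All these formulas mix the cohomological degrees, and all require boundedness.
But for a proper scheme that is not a local complete intersection, or for the
classifying stack of $\Z/p$, each Hodge number is finite while infinitely many
can contribute to $\chi(P,r)$. We remove both restrictions together.

Call a possibly unbounded complex $P$ \emph{locally coherent} if it is complete,
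$P^i$ is acyclic for $i\ll0$, and every $h^{i,j}(P)$ is finite. We show that the
spaces $H^j(P^i)_\Q$ are then $F$-isocrystals, and that Ekedahl's Hodge--Witt
numbers $h_W^{i,j}(P)$ are defined. Put
\[
L_j(P,t)=\prod\nolimits_i\det\bigl(1-q^iF^at\mid H^{j-i}(P^i)_\Q\bigr),\qquad
\alpha_j(P,r)=\sum\nolimits_{i\le r}(r-i)\,h_W^{i,j-i}(P).
\]
The first is a $p$-adic entire function. For $P$ in $\Dbc$ it is the
characteristic polynomial of Frobenius on the $j$th cohomology of the associated
simple complex, so that $Z(P,t)=\prod_jL_j(P,t)^{(-1)^{j+1}}$.

The complex $E(P,r)$ is the first page of a canonical spectral sequence
\[
E_1^j=H^j_{\abs}(P,r),\qquad d_s^j\colon E_s^j\to E_s^{j+1},\qquad
E_{s+1}=H(E_s,d_s),
\]
whose differentials are higher Bockstein maps.

\begin{theorem}\label{main}
Let $P$ be locally coherent, and let $j,r\in\Z$.
\begin{enumerate}
\item[(a)] The $\Z_p$-module $H^j_{\abs}(P,r)$ is finitely generated, $d_s^j=0$
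for all large $s$, and the group $B^j(P,r)=E_\infty^{j+1}$ is finite.
\item[(b)] The function $L_j(P,t)$ vanishes at $t=q^{-r}$ to the order
$\rho_j=\sum_{s\ge1}s\cdot\rank(d_s^j)$.
\item[(c)] Its leading coefficient there satisfies
\[
|L_j^*(P,q^{-r})|_p^{-1}=\frac{[B^j(P,r)]}{q^{\alpha_j(P,r)}}.
\]
\end{enumerate}
\end{theorem}

\noindent For $P$ in $\Dbc$, the alternating product over $j$ gives the theorem
of Milne and Ramachandran, together with a version free of the semisimplicity
hypothesis (Corollary \ref{recover}).

Now let $X$ be any proper $k$-scheme, and let $U$ be the complement of a closed
subscheme $Z$, possibly empty. Derived de Rham--Witt cohomology gives complexes
$M(X)$ and $M(X,Z)$ (see \ref{defM}). The groups $H^j_{\abs}(M(X),r)$ are the
syntomic cohomology groups $H^j(X,\Z_p(r))$. For $\ell\ne p$, the groups
$H^j_c(U,\Z_\ell(r))$ are the first page of a similar spectral sequence, and we
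write $B^j(U,r)$ for the direct sum of the groups $E^{j+1}_\infty$ over all
primes, $p$ included.

\begin{theorem}\label{schemes}
The complex $P=M(X,Z)$ is locally coherent, and
\[
L_j(P,t)=\det\bigl(1-F^at\mid H^j_{\mathrm{rig},c}(U)\bigr).
\]
Thus Theorem \ref{main} applies to each rigid cohomology group. Moreover, the
groups $B^j(U,r)$ are finite, and
\begin{equation}\label{exact}
Z^*(U,q^{-r})=\pm\prod_{j=0}^{2\dim U}
\left(\frac{[B^j(U,r)]}{q^{\alpha_j(P,r)}}\right)^{(-1)^{j+1}}.
\end{equation}
If $U=X$ is smooth, then $L_j^*(P,q^{-r})=\pm[B^j(X,r)]/q^{\alpha_j(P,r)}$ for
every $j$.
\end{theorem}

A smooth Artin stack $\cX$ of finite type over $k$ is \emph{Hodge-proper} if its
Hodge cohomology groups are finite-dimensional. Smooth proper stacks are
Hodge-proper, and so are classifying stacks of reductive groups (Kubrak and
Prikhodko 2022). We define $B^j(\cX,r)$ as above, using
$M(\cX)=R\Gamma(\cX,W\Omega^\bullet)$ and the groups $H^j(\cX,\Z_\ell(r))$.

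\begin{theorem}\label{stacks}
Let $\cX$ be Hodge-proper, of pure dimension $n$, and let $P=M(\cX)$.
\begin{enumerate}
\item[(a)] The complex $P$ is locally coherent, and
$L_j(P,t)=\det(1-F^at\mid H^j_{\mathrm{crys}}(\cX/W)_\Q)$.
\item[(b)] If $\cX$ is proper with finite diagonal and its coarse space is a
scheme, then $Z(\cX,t)=\prod_jL_j(P,t)^{(-1)^{j+1}}$, and \eqref{exact} holds
with $\cX$ in place of $U$.
\item[(c)] Suppose that each $L_j(P,t)$ lies in $\Q[t]$ and equals its
$\ell$-adic counterpart for all $\ell\ne p$. Then the complex meromorphic
function $Z(\cX,t)$ satisfies
\[
Z^*(\cX,q^{r-n})=\pm\prod_{j=0}^{\infty}
\left(\frac{[B^j(\cX,r)]}{q^{\beta_j}}\right)^{(-1)^{j+1}},\qquad
\beta_j=\sum_{i\ge r}(i-r)\,h_W^{i,j-i}(P),
\]
and the product converges absolutely.
\end{enumerate}
\end{theorem}

\noindent Part (b) applies to $\overline{\mathcal{M}}_{g,m}$ in every
characteristic. The hypothesis of (c) holds for the classifying stacks of
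abelian varieties and of $\mathrm{GL}_m$.

\subsection*{Remarks}

\begin{para}
The finiteness hypothesis in Theorem \ref{main} cannot be weakened: it is forced
by the finite generation of the groups $\Ext^j(M,P)$ for $M$ in $\Dbc$ (see
\ref{necessary}). Nor can the Hodge--Witt numbers be replaced by Hodge numbers,
even if one asks only for \eqref{MR} and sums $\chi(P,r)$ by Abel's method (see
\ref{wild}).
\end{para}

\begin{para}
The closest earlier statements about a single degree are Milne 1986, 6.2, and
Milne and Ramachandran 2013a, 5.7. For bounded complexes, and under the
semisimplicity hypothesis, they compute a quotient of the orders of two groups.
Higher Bockstein maps are a familiar tool in Iwasawa theory (Nekov\'a\v{r}
2006), and Mondal's stable Bockstein characteristic is a related device. A link
between dominoes and $\mu$-invariants, of the kind used in \S4, appears for
surfaces in Lai et al.\ 2021.
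\end{para}

\begin{para}
Milne and Ramachandran (2013a, \S6) treat singular varieties by choosing a
hypercovering and truncating it. Geisser (2006) and Hyslop (2024) use other
groups, which they control for all varieties by assuming resolution of
singularities. For a proper scheme, Theorem \ref{schemes} needs no choice and no
hypothesis. When $U$ is not proper, however, the $p$-part of $B^j(U,r)$ and the
number $\alpha_j$ depend on $(X,Z)$, and only the quotients in \eqref{exact} are
intrinsic to $U$.
\end{para}

\begin{para}
An equality of zeta functions as in Theorem \ref{stacks}(b) was anticipated in
Milne and Ramachandran 2013a, \S6, and the final note of Milne and Ramachandran
2013b observes that Artin stacks call for unbounded complexes. We do not prove
the hypothesis of (c) for a general stack. For the de Rham--Witt cohomology of
classifying stacks, see also Li and Yang 2026.
\end{para}

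\subsection*{Outline of the article}

Section 1 concerns completeness. In \S2 we determine the structure of the
cohomology of a locally coherent complex and define its numerical invariants.
The spectral sequence is constructed in \S3, and Theorem \ref{main} is proved in
\S4. Section 5 contains a descent theorem, which is used in \S6 to prove
Theorems \ref{schemes} and \ref{stacks}.

\subsection*{Notations}

We write $W$ for the Witt ring of $k$, $K$ for its field of fractions, and
$\sigma$ for its Frobenius. A \emph{variety} is a separated $k$-scheme of finite
type, not necessarily reduced. Derived categories are regarded as stable
$\infty$-categories. If $f(t)$ has order $m$ at $t_0$, then $f^*(t_0)$ is the
value of $f(t)(1-t/t_0)^{-m}$ at $t_0$. We normalize $|\cdot|_\ell$ by
$|\ell|_\ell=1/\ell$.

The order of a finite group $A$ is $[A]$. A homomorphism $f$ \emph{has an index}
if its kernel and cokernel are finite, and then $z(f)=[\Ker f]/[\Coker f]$. If
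two of $f$, $g$, $fg$ have an index, then so does the third, and
$z(fg)=z(f)z(g)$. For an endomorphism $f$ of a group $A$, we write $A[f]$ and
$A/f$ for the kernel and cokernel. For an endomorphism of a complex $C$, we
write $C\cone f$ for the cone.

\section{Complete complexes of graded $R$-modules}

\begin{para}\label{raynaud}
The ring $R$ is generated over $W$ by $F$ and $V$ in degree $0$ and $d$ in
degree $1$. These are respectively $\sigma$-linear, $\sigma^{-1}$-linear and
linear, and satisfy $FV=VF=p$, $d^2=0$, $FdV=d$. In particular $Vd=pdV$. Let
$R_n=R/(V^nR+dV^nR)$. This right module has a free resolution of length two
(Illusie and Raynaud 1983, I 3.2), which gives, for every complex $P$,
\begin{equation}\label{koszul}
(R_n\otimes_R^LP)^i\simeq\Cone\bigl(P^{i-1}\cone F^n\longrightarrow
P^i\cone V^n\bigr).
\end{equation}
The arrow is $F^nd$ on the sources of $F^n$ and $V^n$, and $dV^n$ on their
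targets. The transition map from level $n+1$ to level $n$ is $(p,V)$ on the
source and target of $F^n$, and $(V,1)$ on those of $V^n$. One says that $P$ is
\emph{complete} if $P\to R\varprojlim R_n\otimes^L_RP$ is an isomorphism.
\end{para}

\begin{para}\label{Vcomplete}
By ``$V$-complete'' we always mean derived $V$-complete (Stacks Project, Tag
091N). A complex is $V$-complete if and only if its cohomology groups are. The
$V$-complete modules are stable under kernels, cokernels and extensions, and
include those killed by a power of $V$. A $V$-complete $\Z_p[V]$-module $A$ is a
$\Z_p[[V]]$-module. By Nakayama's lemma, it is zero if $A/V=0$, and it is a
finitely generated torsion $\Z_p[[V]]$-module if $A/V$ is finite.
\end{para}

\begin{lemma}\label{complete}
Suppose that $P^i$ is acyclic for $i\ll0$. Then $P$ is complete if and only if
every $P^i$ is $V$-complete. In that case, $R_1\otimes_R^LP=0$ implies $P=0$.
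\end{lemma}

\begin{proof}
If $P^{i-1}$ is $V$-complete, then it is $p$-complete, because $p=FV$. Its
derived limits along $p$ and along $V$ both vanish, and so
$R\varprojlim P^{i-1}\cone F^n=0$. By \eqref{koszul}, the part of degree $i$ of
the completion of $P$ is then the $V$-completion of $P^i$. The first assertion
follows by induction on $i$. So does the second, since
$(R_1\otimes^L_RP)^i\simeq P^i\cone V$ when $P^{i-1}$ is acyclic.
\end{proof}

\begin{para}\label{ekedahl}
According to Ekedahl's criterion, a bounded complex lies in $\Dbc$ if and only
if it is complete and the sum of its Hodge numbers is finite (see Milne and
Ramachandran 2013a, 1.5). Thus the objects of $\Dbc$ are locally coherent.
\end{para}

\section{The numerical invariants of a locally coherent complex}

Fix a locally coherent complex $P$, and put $H^{i,j}=H^j(P^i)$. Let $N^{i,j}$ be
the set of elements of $H^{i,j}$ killed by a power of $V$. It is a
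$W_\sigma[F,V]$-submodule, and it lies in the submodule $H^{i,j}_{\tors}$ of
elements killed by a power of $p$. Define
\[
T^{i,j}=\dim_k\bigl((H^{i,j}_{\tors}/N^{i,j})/V\bigr).
\]

\subsection*{The structure of the cohomology}

For bounded complexes, the next statement is contained in the theory of Illusie,
Raynaud and Ekedahl. The proof below does not use that theory.

\begin{proposition}\label{structure}
The following hold for all $i$ and $j$.
\begin{enumerate}
\item[(a)] The module $N^{i,j}$ is killed by a power of $V$, and
$H^{i,j}/N^{i,j}$ is a finitely generated torsion $\Z_p[[V]]$-module.
Consequently $T^{i,j}$ is finite, $F$ is nilpotent on $H^{i,j}_{\tors}/N^{i,j}$,
and $H^{i,j}/H^{i,j}_{\tors}$ is free of finite rank over $W$.
\item[(b)] The module $N^{i,j}$ has an $F$-stable $W$-submodule $D$ of finite
index on which $F$ and $1-F$ are both surjective, with kernels of order
$q^{T^{i-1,j}}$.
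\end{enumerate}
\end{proposition}

\begin{proof}
The consequences in (a) follow from its first sentence. Indeed,
$H^{i,j}_{\tors}/N^{i,j}$ is killed by some $p^c=V^cF^c$ and $V$ is injective on
it, and the last claim is a case of the Weierstrass preparation theorem.

We use induction on $i$, for all $j$ at once. There is nothing to prove for
$i\ll0$. Assume the proposition for $i-1$, and write $G=H^{i-1,j}$ and
$H=H^{i,j}$.

\emph{Step 1.} Consider the filtration $0\subset N^{i-1,j}\subset
G_{\tors}\subset G$. On the first and third quotients $F$ has an index, and on
the second some power $F^c$ vanishes. Let $Q=G[F^c]$, so that $p^cQ=0$. The snake
lemma for $F^c$ shows that $Q\to G_{\tors}/N^{i-1,j}$ has an index. Hence $F$ has
an index on $G/Q$, and
\begin{equation}\label{zV}
z(V\mid Q)=q^{-T^{i-1,j}}.
\end{equation}
As $Q$ is $V$-complete, $1-V$ is bijective on it.

\emph{Step 2.} In this step we work in the category of abelian groups modulo
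finite groups. There $F$ is an automorphism of $G/Q$ and $V$ is an automorphism
of $Q$, and so
\[
G[F]=Q[F]=Q[p],\qquad G/F=Q/F=Q/p.
\]
Since the Hodge numbers are finite, \eqref{koszul} shows that the middle arrow of
\[
\begin{CD}
0@>>>H^{i-1,j}/F@>>>H^j(P^{i-1}\cone F)@>>>H^{i-1,j+1}[F]@>>>0\\
@.@VV{dV}V@VVV@VV{Fd}V\\
0@>>>H^{i,j}/V@>>>H^j(P^{i}\cone V)@>>>H^{i,j+1}[V]@>>>0
\end{CD}
\]
is an isomorphism. On $Q$, the maps $dV$ and $Fd=dV^{-1}$ differ from $d$ by
automorphisms. Therefore, for every $j$,
\begin{equation}\label{two}
d\colon Q/p\to H/V\ \text{ is injective},\qquad
d\colon Q[p]\to H[V]\ \text{ is surjective}.
\end{equation}

Let $S=\Ker(d\colon Q\to H)$. The first statement gives $S\subset pQ=pVQ$.
Because $d\circ pV=Vd$, the inverse image of $S$ under $pV\colon Q\to Q$ is the
inverse image of $H[V]$ under $d$. By the second statement, this is $S+Q[p]$.
Hence $S=pV(S+Q[p])=pVS$, and so $S=0$ because $p^cQ=0$.

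The second map in \eqref{two} is therefore an isomorphism for every $j$. By the
diagram, so is the first. Now $d\colon Q\to H$ is injective, it carries $pV$ to
$V$, and it identifies the kernels and the cokernels of these two operators. By
the snake lemma, $V$ is an automorphism of $H/dQ$.

\emph{Step 3.} We return to the category of abelian groups. We have shown that
$d\colon Q\to H$ has finite kernel and that $V$ has an index on $H/dQ$. The
submodule $dQ$ is killed by $V^c$, since $V^cd=d(pV)^c$. Thus $H/dQ$ is
$V$-complete, and by \ref{Vcomplete} it is a finitely generated torsion
$\Z_p[[V]]$-module. Its submodule $N^{i,j}/dQ$ is killed by powers of $V$ and
$p$, and so is finite. This proves (a), and shows that $d\colon Q\to N^{i,j}$
has an index.

On $Q$ we have the identities
\[
F\circ dV=d,\qquad(1-F)\circ dV=d\circ(V-1).
\]
With \eqref{zV}, they give
$z(F\mid N^{i,j})=z(1-F\mid N^{i,j})=q^{T^{i-1,j}}$. They also give
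$dQ\subset F\,dQ$ and $dQ\subset(1-F)\,dQ$. The increasing chain of submodules
$F^mdQ$ of $N^{i,j}$ is stationary, and its final term $D$ satisfies (b).
\end{proof}

\subsection*{Hodge--Witt numbers}

\begin{para}\label{hw}
By the proposition, $H^{i,j}_\Q$ is an $F$-isocrystal containing a lattice on
which $F$ and $V$ act, the latter topologically nilpotently. Its slopes therefore
lie in $[0,1[$. Let $\mathcal{S}^{i,j}$ be the family of these slopes, with
multiplicities. Following Ekedahl (1986), put
\[
h_W^{i,j}=\sum_{\lambda\in\mathcal{S}^{i,j}}(1-\lambda)
+\sum_{\lambda\in\mathcal{S}^{i-1,j+1}}\lambda
+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}.
\]
For $P$ in $\Dbc$ these are the usual Hodge--Witt numbers. To see this, we must
check that $T^{i,j}$ is the dimension $e$ of the domino attached to
$H^{i,j}\to H^{i+1,j}$. By Milne and Ramachandran 2013a, 1.12--1.14, the target
$F^\infty B^{i+1}$ of that domino has finite index in $N^{i+1,j}$, and
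$z(F)=q^e$ on it. Now apply \ref{structure}(b).
\end{para}

By Manin's theorem, the $q$-adic valuations $\mu$ of the inverse roots of
$L_j(P,t)$ are the numbers $i+\lambda$ with $\lambda\in\mathcal{S}^{i,j-i}$.

\begin{lemma}\label{alpha}
We have
\[
\alpha_j(P,r)=T^{r-1,j-r+1}+\sum\nolimits_{\mu<r}(r-\mu).
\]
If $H^{i,j-i}=0$ for $i\gg0$, then also
$\sum_i(r-i)h_W^{i,j-i}=\sum_\mu(r-\mu)$.
\end{lemma}

\begin{proof}
In a sum $\sum_iw(i)h_W^{i,j-i}$, the coefficient of $T^{i,j-i}$ is
$w(i)-2w(i+1)+w(i+2)$, and a slope $\lambda\in\mathcal{S}^{i,j-i}$ contributes
$(1-\lambda)w(i)+\lambda w(i+1)$. Take $w(i)=\max(r-i,0)$, and then $w(i)=r-i$.
\end{proof}

\section{Homological algebra: the spectral sequence}

Let $\ell$ be any prime, and let $\Lambda=\Z_\ell[[x]]$. A finitely generated
torsion $\Lambda$-module has a characteristic series, defined up to a unit. It is
multiplicative in exact sequences, and equals $1$ for a finite module.

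\begin{lemma}\label{leading}
If $A$ is a finitely generated torsion $\Lambda$-module with $A[x]=0$ and
characteristic series $g$, then $g(0)\ne0$ and $[A/x]=|g(0)|_\ell^{-1}$.
\end{lemma}

\begin{proof}
The localization $A_{(x)}$ is zero, and so $g(0)\neq0$. The module $A$ has
positive depth, hence projective dimension at most one. It is therefore the
cokernel of a square matrix, whose determinant is $g$. Reduce the matrix modulo
$x$.
\end{proof}

For a complex $C$ of $\Lambda$-modules, the triangle
$C\xrightarrow{x}C\to C\cone x$ defines an exact couple. Its spectral sequence
$(E_s,d_s)$ begins with $E_1^j=H^j(C\cone x)$.

\begin{lemma}\label{bockstein}
Assume that the modules $A^j=H^j(C)$ are finitely generated and torsion. Write
the characteristic series of $A^{j+1}$ as $x^\rho g$ with $g(0)\ne0$. Then
$E_1^j$ is finitely generated over $\Z_\ell$, and $d^j_s=0$ for large $s$. The
rank of $d_s^j$ is the number of cyclic summands of length $s$ in
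$A^{j+1}_{(x)}$, and
\[
\rho=\sum\nolimits_ss\cdot\rank(d_s^j),\qquad[E_\infty^{j+1}]=|g(0)|_\ell^{-1}.
\]
\end{lemma}

\begin{proof}
The derived couples give exact sequences
\[
0\to A^j/(xA^j+A^j[x^{s-1}])\to E_s^j\to A^{j+1}[x]\cap x^{s-1}A^{j+1}\to0.
\]
The map $d_s^j$ sends an element lying over $x^{s-1}b$ to the class of $b$. With
$A=A^{j+1}$, its image is therefore $A[x^s]/(A[x^{s-1}]+xA[x^{s+1}])$. This
vanishes for large $s$, and localizing at $(x)$ gives its rank. The formula for
$\rho$ follows, because $\rho$ is the length of $A_{(x)}$. For large $s$, the
right hand term of the exact sequence is zero. Hence $E_\infty^{j+1}=A'/x$, where
$A'$ is the quotient of $A$ by its $x$-power torsion. The characteristic series
of $A'$ is $g$, and Lemma \ref{leading} applies.
\end{proof}

\subsection*{Definition of the spectral sequence of $P$}

\begin{para}\label{defC}
Take $\ell=p$. The trace $W\to\Z_p$ is surjective, with kernel $(1-\sigma)W$. By
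successive approximation, there is a $u\in1+xW[[x]]$ such that
\[
u\cdot\sigma(u)\cdots\sigma^{a-1}(u)=1+x,
\]
and it is unique up to a factor $v/\sigma(v)$ with $v\in1+xW[[x]]$. For a
$W$-module $A$ with a $\sigma$-linear endomorphism $F$, let $\psi$ be the
$\Lambda$-linear endomorphism $1-uF$ of $A[[x]]$. Put
\[
C(P,r)=\bigl(P^r[[x]]\cone\psi\bigr)[-r-1].
\]
Then $H^j(C(P,r)\cone x)=H^j_{\abs}(P,r)$, and the spectral sequence in Theorem
\ref{main} is by definition that of $C(P,r)$. It does not depend on $u$, because
multiplication by $v$ gives an isomorphism of complexes that is the identity
modulo $x$.
\end{para}

\begin{para}\label{firstpage}
Let $P$ be in $\Dbc$. Then $H^j_{\abs}(P,r)=\Ext^j(W,P(r))$, and the differential
of $E(P,r)$ is the product with the class $\theta\in H^1(k,\Z_p)$ that sends
Frobenius to $1$ (Milne and Ramachandran 2013a, \S\S4--5). On the other hand,
$d_1$ is the product with the class of the extension $W[x]/(x^2)$ of $W$ by $W$,
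on which $F$ acts as $u\sigma$. If $u=1+cx+\cdots$, then this is the class of
$\pm c$ in $W/(1-\sigma)W\simeq H^1(k,\Z_p)$. It equals $\pm\theta$, since $c$
has trace $1$. Thus $(E_1,d_1)$ is $E(P,r)$, up to signs.
\end{para}

\section{The proof of the main theorem}

\subsection*{A preliminary calculation}

\begin{lemma}\label{fg}
Let $A$ be a finitely generated $W$-module with a $\sigma$-linear endomorphism
$F$. Then $\psi$ is injective on $A[[x]]$, and its cokernel is a torsion
$\Lambda$-module with characteristic series $\det_K(1-(1+x)F^a\mid A_\Q)$. The
lengths of the cyclic summands of $\Coker(\psi)_{(x)}$ are the sizes of the
Jordan blocks of $F^a$ on $A_\Q$ with eigenvalue $1$.
\end{lemma}

\begin{proof}
Extend scalars from $\Z_p$ to $W$. Then $A[[x]]$ becomes a sum of $a$ modules,
which $uF$ permutes cyclically, and one of which is $A[[x]]$ itself. The kernel
and cokernel of $\psi$ become those of $1-(uF)^a=1-(1+x)F^a$ on that summand. If
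$A$ is free over $W$ or over $k$, this map has a nonzero determinant, namely a
polynomial with value $1$ at $x=-1$. The lemma follows in these two cases, the
cokernel being finite in the second. The general case follows by filtering the
torsion of $A$.
\end{proof}

\begin{proposition}\label{iwasawa}
Let $P$ be locally coherent. Then $H^{j+1}(C(P,r))$ is a finitely generated
torsion $\Lambda$-module, with characteristic series
\[
q^{\alpha_j(P,r)}\,L_j\bigl(P,q^{-r}(1+x)\bigr).
\]
\end{proposition}

\begin{proof}
The functor $A\rightsquigarrow A[[x]]$ is exact, and so there is an exact
sequence
\begin{equation}\label{ses}
0\to H^{r,j-r}[[x]]/\psi\to H^{j+1}(C(P,r))\to
\Ker\bigl(\ps\i\mid H^{r,j-r+1}[[x]]\bigr)\to0.
\end{equation}

Let $H=H^{r,m}$, and filter it by $D\subset N^{r,m}\subset H_{\tors}\subset H$ as
in Proposition \ref{structure}. Lemma \ref{fg} applies to $N^{r,m}/D$ and to
$H/H_{\tors}$. On $(H_{\tors}/N^{r,m})[[x]]$, the map $\psi$ is bijective,
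because $F$ is nilpotent. On $D[[x]]$ it is surjective: as $1-F$ is surjective on
$D$, one can solve for the coefficients of a preimage one at a time.

It follows that the cokernel of $\psi$ on $H[[x]]$ is an extension of its
cokernel on $(H/H_{\tors})[[x]]$ by a finite module. It also follows that the
kernel $J$ of $\psi$ on $H[[x]]$ is its kernel on $D[[x]]$. The module $J$ is
derived $x$-complete, has no $x$-torsion, and is killed by a power of $p$. By the
snake lemma, $J/x=D[1-F]$, which has order $q^{T^{r-1,m}}$. Thus $J$ is finitely
generated, and its characteristic series is a power of $p$. By Lemma
\ref{leading}, that power is $q^{T^{r-1,m}}$.

The middle term of \eqref{ses} therefore has characteristic series
\[
q^{T^{r-1,j-r+1}}\det\bigl(1-(1+x)F^a\mid H^{r,j-r}_\Q\bigr).
\]
The determinant is the factor with $i=r$ in $L_j(P,q^{-r}(1+x))$. A factor with
$i>r$ is congruent to $1$ modulo $q^{i-r}$, and so the product of these factors
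is a unit of $\Lambda$. The finitely many factors with $i<r$ account for the
inverse roots $\omega$ of valuation $\mu<r$. For such an $\omega$,
\[
1-\omega q^{-r}(1+x)=-\omega q^{-r}\,(1+x-q^r/\omega),
\]
and the last factor is an invertible power series. Hence the product of the
factors with $i<r$ is a unit of $\Lambda$ times $q^{-\sum_{\mu<r}(r-\mu)}$. Now
apply Lemma \ref{alpha}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Under the substitution $t=q^{-r}(1+x)$, we have $1-q^rt=-x$. All three
assertions follow from Proposition \ref{iwasawa} and Lemma \ref{bockstein}.\qed

\begin{corollary}\label{recover}
Let $P\in\Dbc$. Let $s\geq1$ be greater than the size of every Jordan block of
Frobenius with eigenvalue $q^r$ on the rational cohomology of the simple complex
of $P$. Then the groups $E_s^j$ are finite, and
\[
|Z^*(P,q^{-r})|_p^{-1}=q^{\chi(P,r)}\prod\nolimits_j[E_s^j]^{(-1)^j}.
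\]
\end{corollary}

\begin{proof}
The blocks in question are those of $F^a$ on the spaces $H_\Q^{r,j-r}$ with
eigenvalue $1$. By \eqref{ses} and Lemmas \ref{fg} and \ref{bockstein}, the rank
of $d^j_m$ is the number of such blocks of size $m$. The differentials from $d_s$
onwards thus have rank zero, and so $E_s$ is finite because $E_\infty$ is. The
two have the same alternating product of orders. Finally,
$\sum_j(-1)^j\alpha_j(P,r)=\chi(P,r)$, by the identity
$\sum_j(-1)^jh_W^{i,j}=\sum_j(-1)^jh^{i,j}$ (Ekedahl 1986, IV 3.2).
\end{proof}

The hypothesis of Milne and Ramachandran is that one may take $s=2$. The
corollary is then \eqref{MR}, by \ref{firstpage}. In that case
$\rank H^j_{\abs}(P,r)=\rho_{j-1}+\rho_j$, which gives their two statements about
ranks.

\begin{aside}\label{necessary}
Let $P$ be complete, with $P^i$ acyclic for $i\ll0$, and suppose that
$\Ext^j(M,P)$ is finitely generated over $\Z_p$ for all $j$ and all $M\in\Dbc$.
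Then $P$ is locally coherent. Indeed, by \eqref{koszul}, $(R_1\otimes^L_RP)^i$ is
$R\Hom(M_0,P)$, where $M_0$ is a suitably graded complex of free left modules
\[
R\longrightarrow R\oplus R\longrightarrow R,\qquad c\mapsto(c\,dV,cV),\qquad
(b,b')\mapsto bF-b'Fd.
\]
Using $R_1=k_\sigma[F]\oplus k_\sigma[F]d$, one finds that $R_1\otimes_RM_0$ is
exact in the middle, and that its cohomology at each end has basis $1,d$. The
completion $\hat M_0$ thus lies in $\Dbc$, by \ref{ekedahl}. As $P$ is complete,
$R\Hom(M_0,P)\simeq R\Hom(\hat M_0,P)$, and so the Hodge numbers of $P$ are
finite.
\end{aside}

\section{Descent for derived de Rham--Witt cohomology}

To apply Theorem \ref{main} to a singular variety, we have to identify the
functions $L_j$. This section provides the necessary descent theorem. For
$W\mathcal{O}$, results of this kind are due to Berthelot, Bloch and Esnault
(2007) and Bhatt and Scholze (2017). Ertl and Miller (2019) treat higher forms on
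regular varieties, using resolution of singularities for the higher cohomology.
The use of derived blow-ups follows Kerz, Strunk and Tamme (2018).

\begin{para}\label{defM}
Let $A\rightsquigarrow M(A)$ be the left Kan extension of $W\Omega^\bullet$ from
finitely generated polynomial $k$-algebras to simplicial $k$-algebras, with
values in $\mathsf{D}(R)$. We do not complete it, and so it commutes with sifted
colimits.

An ordinary finitely generated algebra $A$ has a simplicial resolution
$A_\bullet$ by finitely generated polynomial algebras. Then $M(A)$ is the complex
$W\Omega^\bullet_{A_\bullet}$, which is complete by Lemma \ref{complete}. For
smooth algebras, $R_1\otimes^L_RW\Omega^\bullet\simeq\Omega^\bullet$ (Illusie and
Raynaud 1983, II 1.2). Hence
\begin{equation}\label{hodge}
(R_1\otimes^L_RM(A))^i\simeq{\textstyle\bigwedge^i}L_{A/k},
\end{equation}
the derived exterior power of the cotangent complex.

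By \eqref{hodge} and Lemma \ref{complete}, $M$ satisfies Zariski descent. It
therefore extends to varieties, by means of finite \v{C}ech complexes. For the
same reason, $M(X)\simeq R\Gamma(X,W\Omega_X^\bullet)$ when $X$ is smooth. For
$Z$ closed in $X$, let $M(X,Z)$ be the fibre of $M(X)\to M(Z)$.

The groups $H^j_{\abs}(M(X),r)$ are the syntomic cohomology groups of Bhatt,
Morrow and Scholze (2019). This is shown in \S8 of that paper for smooth algebras,
and it follows in general because syntomic cohomology is left Kan extended
(Antieau et al.\ 2022, 5.1).
\end{para}

For the rest of the section we fix $i$, and write $G=M^i\otimes\Q$.

\begin{lemma}\label{nil}
Let $A$ be a simplicial $k$-algebra with only finitely many nonzero homotopy
groups, and let $I\subset\pi_0A$ be a nilpotent ideal. Then
$G(A)\simeq G(\pi_0A/I)$.
\end{lemma}

\begin{proof}
The stages of the Postnikov tower of $A$ are square-zero extensions (To\"en and
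Vezzosi 2008, 2.2.1.1). Thus, up to weak equivalences, $A\to\pi_0A/I$ is a finite
composite of surjections $A'\to A''$ of simplicial algebras whose kernels have
square zero. For such a surjection, raising to the $q$th power defines a map
$A''\to A'$, and both composites are the $q$th power maps. These act on $G$ as
$q^iF^a$, which is invertible because $FV=VF=p$.
\end{proof}

Let $g$ be a monic polynomial of degree $m$ over $\Gamma(X,\mathcal{O})$. Its
\emph{splitting cover} $X_g\to X$ is the pullback of $\A^m\to\A^m/S_m=\A^m$ by
the coefficients of $g$. It is finite, flat and surjective.

\begin{lemma}\label{three}
Let $X$ be a variety.
\begin{enumerate}
\item[(a)] For every splitting cover, $G(X)\simeq G(X_g)^{S_m}$.
\item[(b)] Let $f\colon X\to\A^m$ be a morphism, let $Z=f^{-1}(0)$, and let
$(\tilde X,\tilde Z)$ be the base change of $(X,Z)$ to the blow-up of $\A^m$ at
the origin. Then $G(X,Z)\simeq G(\tilde X,\tilde Z)$.
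\item[(c)] If $x$ and $y$ are functions on $X$ with $xy$ nilpotent, then
\[
G(X,\{y=0\})\simeq G(\{x=0\},\{x=y=0\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $X=\Spec A$. In each case, $A$ is an algebra over a
polynomial ring $A_0$, whose variables are the coefficients of $g$, the
components of $f$, or $x$ and $y$. Up to nilpotents, the statement concerns a
finite diagram of algebras $A\otimes_{A_0}C$, with $C$ independent of $A$. In
(b), one uses the standard charts of the blow-up. In (c), $C$ runs over the
quotients of $A_0$ by $(xy)$, $(x)$, $(y)$ and $(x,y)$.

Since $A_0$ has finite global dimension, Lemma \ref{nil} lets us replace these
tensor products by derived ones. The resulting statement makes sense for every
simplicial $A_0$-algebra $A$, and is preserved by sifted colimits in $A$.
(Invariants of a finite group commute with colimits over $\Q$.) It therefore
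suffices to treat $A=A_0[z_1,\dots,z_e]$.

(a) Now $\pi\colon X_g\to X$ is a finite map of smooth varieties, Galois over a
dense open subset. There is a map of sheaves
$\pi_*\colon\pi_*W\Omega^i_{X_g}\to W\Omega^i_X$ with $\pi_*\pi^*=m!$ (Gros 1985,
II 4.2.9), and so $\pi^*$ is rationally injective. An invariant form $\omega$ is
a pullback over the open subset, and so satisfies $\pi^*\pi_*\omega=m!\,\omega$
there. This then holds everywhere, because restriction to a dense open subset is
injective on $W\Omega^i$.

(b) Now $\tilde X$ is the blow-up of an affine space along a linear subspace. The
statement follows from the blow-up formula for Hodge cohomology and Lemma
\ref{complete} (cf.\ Gros 1985, IV 1).

(c) We suppress the factor $\A^e$. Now $X$ is the union of the axes $X_1=\{y=0\}$
and $X_2=\{x=0\}$ in the plane. It is the splitting cover of $\Spec k[w]$ for the
polynomial $t^2-wt$, with $w=x+y$. By (a), the map $x+y$ induces
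$G(\A^1,0)\simeq G(X,0)^{S_2}$.

Next apply (b) to $(x,y)$. The reduced scheme of $\tilde X$ is a chain
$X_1\cup\tilde Z\cup X_2$. Its two standard charts are interchanged by $S_2$, and
their intersection lies in $\tilde Z$. Thus $G(X,0)$ is the direct sum of the
contributions of the two charts, and its invariant part is the contribution of
one of them. In the coordinates $(x,y/x)$, that chart is a copy of the pair
$(X,X_2)$, and the function $x+y$ pulls back to $x$ on it. We conclude that the
projection $x$ induces $G(\A^1,0)\simeq G(X,X_2)$. The axis $X_1$ is a section of
this projection, and so $G(X,X_2)\simeq G(X_1,0)$. By symmetry, this proves (c).
\end{proof}

\begin{lemma}[Excision]\label{excision}
Let $\pi\colon X'\to X$ be a proper map of varieties that is an isomorphism over
the complement of a closed subset $Z$. Then $G(X,Z)\simeq G(X',\pi^{-1}Z)$.
\end{lemma}

\begin{proof}
We may suppose that $X$ is affine. Note that, for $Z\subset Z_1$ closed, if the
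statement holds for two of the pairs $(\pi,Z)$, $(\pi,Z_1)$,
$(\pi^{-1}Z_1\to Z_1,Z)$, then it holds for the third.

Suppose that $\pi$ is a closed immersion. By this remark and induction on the
number of equations of $Z$, we may take $Z=\{y=0\}$. Then $xy$ is nilpotent for
each equation $x$ of $X'$, and we apply \ref{three}(c) repeatedly.

The statement also holds for the map $\tilde X\to X$ of \ref{three}(b) whenever
$f^{-1}(0)\subset Z$: apply \ref{three}(b) to $X$ and to $Z$. Here $X$ need not
be affine.

In general, by Raynaud and Gruson (1971, 5.7.12), there is an $f$ with
$f^{-1}(0)\subset Z$ such that the blow-up $X''$ of $X$ along $f^{-1}(0)$ maps to
$X'$ over $X$. Then $X''$ is a closed subscheme both of $\tilde X$ and of
$\tilde X'=\tilde X\times_XX'$, and it coincides with both over
$X\smallsetminus Z$. The statement therefore holds for $\tilde X'\to\tilde X$. As
it also holds for $\tilde X'\to X'$ and for $\tilde X\to X$, it holds for $\pi$.
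\end{proof}

\begin{lemma}\label{vanishing}
Let $\cE$ be a presheaf of complexes of $\Q$-vector spaces on the varieties over
a fixed variety. Assume that $\cE$ satisfies Zariski descent, ignores nilpotents,
and has the properties \ref{three}(a) and \ref{excision}. Let $b\le\infty$.
Suppose that every $U$ admits a proper surjection $Y\to U$ such that $\cE(Y)$ is
acyclic in degrees $<b$. Then every $\cE(U)$ is acyclic in degrees $<b$.
\end{lemma}

\begin{proof}
We use induction on $n=\dim U$. By Zariski descent, excision and the induction
hypothesis, we may suppose that $U=\Spec A$ with $A$ an integral domain.

The generic fibre of $Y\to U$ has a point in the splitting field of some monic
$g\in A[t]$. As $U_g$ is flat over $U$, its generic points lie over that of $U$,
and so there is a rational map over $U$ from $(U_g)_{\mathrm{red}}$ to $Y$. Let
$U'$ be the closure of its graph. In degrees $<b$, both of the maps
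\[
H^*(\cE(U))\to H^*(\cE(U_g))\to H^*(\cE(U'))
\]
are injective. For the first, this is \ref{three}(a). For the second, it follows
from excision, because the two exceptional sets have dimension less than $n$. But
the composite factors through $H^*(\cE(Y))$.
\end{proof}

Recall that the $h$-topology is generated by the Zariski coverings and the proper
surjections.

\begin{theorem}\label{descent}
The functor $G$ satisfies descent for all $h$-hypercoverings.
\end{theorem}

\begin{proof}
Every variety is the image of a smooth one under a proper map (de Jong 1996).
Lemma \ref{vanishing}, with $\cE=G$ and $b=0$, shows that $G$ has no cohomology
in negative degrees.

Let $Y_\bullet$ be the \v{C}ech nerve of a proper surjection $Y\to X$. For $U$
over $X$, let $\cE(U)$ be the fibre of
$G(U)\to\operatorname{Tot}G(U\times_XY_\bullet)$. This presheaf inherits the four
properties listed in Lemma \ref{vanishing}, and it vanishes on each $U\times_XY$.
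It is therefore zero. Thus $G$ is an $h$-sheaf. Being concentrated in nonnegative
degrees, it also satisfies descent for hypercoverings (Lurie 2009, 6.5.2.9 and
6.5.3.12).
\end{proof}

\section{Applications to algebraic varieties and stacks}

\subsection*{The primes $\ell\ne p$}

\begin{para}\label{ell}
Let $A$ be a complex of $\Z_\ell$-modules with finitely generated cohomology
groups, and let $\Phi$ be an endomorphism of it. We shall take $A$ to be
$R\Gamma_c(U_{\bar k},\Z_\ell)$ or $R\Gamma(\cX_{\bar k},\Z_\ell)$, and $\Phi$ to
be the geometric Frobenius. Put
\[
C=\bigl(A[[x]]\cone(1-(1+x)q^{-r}\Phi)\bigr)[-1],\qquad
L_{j,\ell}(t)=\det(1-\Phi t\mid H^j(A)_\Q).
\]
The spectral sequence of $C$ begins with $H^j_c(U,\Z_\ell(r))$ or
$H^j(\cX,\Z_\ell(r))$, and it is the one meant in the introduction. As in Lemma
\ref{fg}, the module $H^{j+1}(C)$ has characteristic series
$L_{j,\ell}(q^{-r}(1+x))$. By Lemma \ref{bockstein},
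\begin{equation}\label{ellpart}
[E_\infty^{j+1}]=|L_{j,\ell}^*(q^{-r})|_\ell^{-1}.
\end{equation}
\end{para}

\subsection*{General varieties: proof of Theorem \ref{schemes}}

The complex $\bigwedge^iL_{X/k}$ is bounded above and has coherent cohomology
sheaves. Since $X$ is proper, \eqref{hodge} shows that the Hodge numbers of
$M(X)$ are finite. Thus $M(X)$, $M(Z)$ and $M(X,Z)$ are locally coherent.

Choose a proper hypercovering $Y_\bullet\to X$ by smooth projective varieties.
Rigid cohomology satisfies proper descent, and so
$H^j_{\mathrm{rig}}(X)\simeq H^j(Y_\bullet,W\Omega^\bullet)_\Q$ (Tsuzuki 2003;
see also Nakkajima 2012, 1.0.18). With Theorem \ref{descent}, this gives a
spectral sequence
\[
H^{j-i}(M(X)^i)_\Q\simeq H^{j-i}(Y_\bullet,W\Omega^i)_\Q\Longrightarrow
H^j_{\mathrm{rig}}(X).
\]
Frobenius acts on the left as $p^iF$, with slopes in $[i,i+1[$ by \ref{hw}. The
spectral sequence therefore degenerates, and gives an isomorphism of isocrystals
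\[
H^j_{\mathrm{rig}}(X)\simeq\bigoplus\nolimits_i
\bigl(H^{j-i}(M(X)^i)_\Q,\,p^iF\bigr).
\]
It is compatible with restriction to $Z$, because $Z\to X$ can be lifted to a map
of such hypercoverings. On comparing the long exact sequences for $M(X,Z)$ and
for $H^*_{\mathrm{rig},c}(U)$, we obtain the formula for $L_j(P,t)$.

The same hypercoverings compute $\ell$-adic cohomology. For a fixed $j$, the
inverse roots of $L_{j,\ell}$ therefore occur among the Frobenius eigenvalues of
finitely many smooth projective varieties. By Deligne's theorem, they lie in a
finite set of algebraic numbers that is independent of $\ell$. Hence
\eqref{ellpart} equals $1$ for almost all $\ell$, and $B^j(U,r)$ is finite.

The function $Z(U,t)\in\Q(t)$ is the alternating product, over
$0\le j\le2\dim U$, of the $L_{j,\ell}(t)$ (Grothendieck). It is also that of the
$L_j(P,t)$ (\'Etesse and Le Stum 1993). By \eqref{ellpart} and Theorem
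\ref{main}, the two sides of \eqref{exact} are rational numbers with the same
valuation at every prime, and so they agree up to sign.

Finally, if $U=X$ is smooth, then $L_j(P,t)$ lies in $\Z[t]$ and equals every
$L_{j,\ell}(t)$ (Katz and Messing 1974; Suh 2012). The same argument then applies
to each $j$ separately.\qed

\begin{example}
Let $X$ be a geometrically connected smooth projective surface. Then
$\alpha_2(M(X),1)=h_W^{0,2}=\chi(X,\mathcal{O})-1+\dim\operatorname{Pic}(X)$,
which is the exponent in the Artin--Tate formula. That conjectural formula is
therefore equivalent to
\[
[B^2(X,1)]=[\operatorname{Br}(X)]\cdot|\operatorname{disc}\operatorname{NS}(X)|\,
/\,[\operatorname{NS}(X)_{\tors}]^2.
\]
\end{example}

\begin{example}
Let $X$ be a finite $k$-scheme that is not a local complete intersection, such as
$\Spec k[x,y]/(x,y)^2$. Its cotangent complex is unbounded (Avramov 1999), and so
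the sum defining $\chi(M(X),r)$ has infinitely many nonzero terms for every
$r\ge2$. Theorem \ref{schemes} applies nevertheless.
\end{example}

\subsection*{Artin stacks: proof of Theorem \ref{stacks}}

The zeta function $Z(\cX,t)$ is formed by counting each point with weight
$1/[\operatorname{Aut}]$. We use the trace formula of Behrend and Sun (Sun 2012,
1.1 and 1.3). Combined with Poincar\'e duality, it says that
\begin{equation}\label{sun}
Z(\cX,t)=\prod\nolimits_j\prod\nolimits_\omega(1-q^nt/\omega)^{(-1)^{j+1}},
\end{equation}
where $\omega$ runs over the inverse roots of $L_{j,\ell}$, regarded as complex
numbers, and that $\sum_j\sum_\omega|\omega|^{-1}$ is finite.

(a) Choose a smooth hypercovering $U_\bullet\to\cX$ by affine varieties, so that
$P=W\Omega^\bullet(U_\bullet)$. This complex is complete, by Lemma
\ref{complete}, and $R_1\otimes_R^LP=\Omega^\bullet(U_\bullet)$ computes the
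Hodge cohomology of $\cX$. Thus $P$ is locally coherent. Its simple complex
computes crystalline cohomology, and the slope spectral sequence degenerates
rationally, as above.

(b) Let $X$ be the coarse space. Let $O$ be a valuation ring over $k$ with
algebraically closed field of fractions. The map $\cX\to X$ is proper, has finite
diagonal, and is bijective on isomorphism classes of geometric points. By the
valuative criterion, $\cX(O)$ is a groupoid with finite automorphism groups whose
set of isomorphism classes is $X(O)$. As $O$ is strictly henselian, the
simplicial set $U_\bullet(O)$ is weakly equivalent to this groupoid. Hence
$U_\bullet(O)\to X(O)$ is an isomorphism on rational homology.

These rings form a conservative family of points for the $h$-topology (Gabber and
Kelly 2015). The complex of $h$-sheaves $\Q[U_\bullet]$ is therefore a resolution
of $\Q[X]$ (cf.\ Choudhury 2012). By Theorem \ref{descent},
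$P_\Q\simeq M(X)_\Q$, and so $L_j(P,t)=L_j(M(X),t)$.

The stack $\cX$ also has the same rational $\ell$-adic cohomology as $X$ (Sun
2012, 7.3.2), and hence, by the trace formula, the same zeta function. The proof
now ends in the same way as that of Theorem \ref{schemes}.

(c) Theorem \ref{main} and \eqref{ellpart} show that $B^j(\cX,r)$ is finite, and
that $L_j^*(P,q^{-r})=\pm[B^j(\cX,r)]/q^{\alpha_j}$. The product of the inverse
roots $\omega$ of $L_j$ is rational, and is a unit at every $\ell\ne p$. It is
thus $\pm q^{\sum\mu}$. By Lemma \ref{alpha},
$\prod_\omega(q^r/\omega)=\pm q^{\alpha_j-\beta_j}$, and so
\[
\prod_{\omega\ne q^r}(1-q^r/\omega)
=\pm L_j^*(P,q^{-r})\prod_\omega(q^r/\omega)
=\pm\frac{[B^j(\cX,r)]}{q^{\beta_j}}.
\]
Substitute this in \eqref{sun}.\qed

\begin{example}
Let $A$ be an abelian variety. The bar construction shows that the rational
cohomology of $BA$, crystalline or $\ell$-adic, is the symmetric algebra on
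$H^1(A)$ placed in degree $2$. Thus (c) applies to $BA$. If $A\neq0$, the zeta
function is not rational, and $h^{0,j}\ne0$ for all even $j\ge0$. Part (c) also
applies to $B\mathrm{GL}_m$. Its Hodge cohomology is the polynomial algebra on
the Chern classes (Totaro 2018), and hence so is its crystalline cohomology.
\end{example}

\begin{example}\label{wild}
Let $\cX=B(\Z/p)$, and take $r=1$. Then $P^0=R\Gamma(\Z/p,W)$, and $P^i=0$ for
$i\ne0$. All the groups $H^j_{\abs}(P,1)$ vanish. As $Z(\cX,t)=1/(1-t)$, we have
$|Z(\cX,q^{-1})|_p^{-1}=q$. The only nonzero Hodge--Witt number is $h_W^{0,0}=1$,
in agreement with Theorem \ref{main}. On the other hand, $h^{0,j}=1$ for all
$j\ge0$, and so $\chi(P,1)=1-1+1-\cdots$. The Abel sum of this series is $1/2$,
and with that value \eqref{MR} is false.
\end{example}

\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt

Antieau, B., Mathew, A., Morrow, M., and Nikolaus, T. 2022. On the Beilinson
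fiber square. \emph{Duke Math. J.} 171.

Avramov, L. 1999. Locally complete intersection homomorphisms and a conjecture of
Quillen on the vanishing of cotangent homology. \emph{Ann. of Math.} 150.

Berthelot, P., Bloch, S., and Esnault, H. 2007. On Witt vector cohomology for
singular varieties. \emph{Compos. Math.} 143.

Bhatt, B., Morrow, M., and Scholze, P. 2019. Topological Hochschild homology and
integral $p$-adic Hodge theory. \emph{Publ. Math. IH\'ES} 129.

Bhatt, B. and Scholze, P. 2017. Projectivity of the Witt vector affine
Grassmannian. \emph{Invent. Math.} 209.

Choudhury, U. 2012. Motives of Deligne--Mumford stacks. \emph{Adv. Math.} 231.

de Jong, A. J. 1996. Smoothness, semi-stability and alterations. \emph{Publ.
Math. IH\'ES} 83.

Ekedahl, T. 1986. \emph{Diagonal complexes and $F$-gauge structures.} Hermann.

Ertl, V. and Miller, L. E. 2019. Witt differentials in the $h$-topology.
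\emph{J. Pure Appl. Algebra} 223.

\'Etesse, J.-Y. and Le Stum, B. 1993. Fonctions $L$ associ\'ees aux
$F$-isocristaux surconvergents I. \emph{Math. Ann.} 296.

Gabber, O. and Kelly, S. 2015. Points in algebraic geometry. \emph{J. Pure Appl.
Algebra} 219.

Geisser, T. 2006. Arithmetic cohomology over finite fields and special values of
$\zeta$-functions. \emph{Duke Math. J.} 133.

Gros, M. 1985. Classes de Chern et classes de cycles en cohomologie de
Hodge--Witt logarithmique. \emph{M\'em. Soc. Math. France} 21.

Hyslop, L. 2024. Special values without semi-simplicity via $K$-theory.
arXiv:2404.18367.

Illusie, L. 2026. Recent developments on zeta values over finite fields, after
S.~Mondal. Notes, available on the author's web page.

Illusie, L. and Raynaud, M. 1983. Les suites spectrales associ\'ees au complexe
de de Rham--Witt. \emph{Publ. Math. IH\'ES} 57.

Katz, N. and Messing, W. 1974. Some consequences of the Riemann hypothesis for
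varieties over finite fields. \emph{Invent. Math.} 23.

Kerz, M., Strunk, F., and Tamme, G. 2018. Algebraic $K$-theory and descent for
blow-ups. \emph{Invent. Math.} 211.

Kubrak, D. and Prikhodko, A. 2022. Hodge-to-de Rham degeneration for stacks.
\emph{Int. Math. Res. Not.}

Lai, K. F., Longhi, I., Suzuki, T., Tan, K.-S., and Trihan, F. 2021. On the
$\mu$-invariants of abelian varieties over function fields of positive
characteristic. \emph{Algebra Number Theory} 15.

Li, S. and Yang, Y. 2026. On de Rham--Witt cohomology of classifying stacks.
arXiv:2604.03062.

Lurie, J. 2009. \emph{Higher topos theory.} Princeton University Press.

Milne, J. S. 1986. Values of zeta functions of varieties over finite fields.
\emph{Amer. J. Math.} 108.

Milne, J. S. and Ramachandran, N. 2013a. The $p$-cohomology of algebraic
varieties and special values of zeta functions. arXiv:1310.4469.

Milne, J. S. and Ramachandran, N. 2013b. Motivic complexes and special values of
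zeta functions. arXiv:1311.3166.

Mondal, S. 2025. Zeta function of $F$-gauges and special values.
arXiv:2501.05027.

Nakkajima, Y. 2012. Weight filtration and slope filtration on the rigid
cohomology of a variety in characteristic $p>0$. \emph{M\'em. Soc. Math. France}
130--131.

Nekov\'a\v{r}, J. 2006. Selmer complexes. \emph{Ast\'erisque} 310.

Raynaud, M. and Gruson, L. 1971. Crit\`eres de platitude et de projectivit\'e.
\emph{Invent. Math.} 13.

The Stacks Project. \texttt{stacks.math.columbia.edu}.

Suh, J. 2012. Symmetry and parity in Frobenius action on cohomology.
\emph{Compos. Math.} 148.

Sun, S. 2012. $L$-series of Artin stacks over finite fields. \emph{Algebra Number
Theory} 6.

To\"en, B. and Vezzosi, G. 2008. Homotopical algebraic geometry II. \emph{Mem.
Amer. Math. Soc.} 193.

Totaro, B. 2018. Hodge theory of classifying stacks. \emph{Duke Math. J.} 167.

Tsuzuki, N. 2003. Cohomological descent of rigid cohomology for proper coverings.
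\emph{Invent. Math.} 151.

Zhang, Y. 2026. The stacky approach to de Rham--Witt cohomology.
arXiv:2610.28149.

\endgroup
\end{document}
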